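\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\C}{{\mathbf C}}
\newcommand{\R}{{\mathbf R}}
\newcommand{\Z}{{\mathbf Z}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\PP}{{\mathcal P}}
\newcommand{\QQ}{{\mathcal Q}}
\newcommand{\II}{{\mathcal I}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\SO}{{\rm SO}}

\begin{document}

\title[Linkages with many telescopic legs]{Homology and cohomology ring of planar linkages with any number of telescopic legs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider closed planar linkages in which the length of every leg may vary in its own interval. For arbitrary compact intervals, with no genericity assumption, we show that the configuration space has torsion free homology, and we find its Betti numbers and its integral cohomology ring. This extends the theorem of Farber and Fromm on one telescopic leg. We also show that arbitrary torsion can occur when the lengths are coupled by linear constraints.
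\end{abstract}

\maketitle

\section{Introduction}

A closed planar linkage is a cyclic chain of legs, hinged at their ends and moving in the plane. A leg is telescopic if its length can take any value in a given interval. The shapes of the chain form its configuration space, and one would like to read the topology of this space off the intervals.

When all lengths are fixed, the configuration space is the polygon space $M_\ell$. Walker \cite{Wa} gave a formula for its homology for generic length vectors $\ell$, and Farber and Sch\"utz \cite{FS} treated all $\ell$. Chains with one variable side were studied by Milgram and Trinkle \cite{MT}. Farber and Fromm computed the homology for generic linkages with one telescopic leg, first for a leg with a positive lower bound \cite{FF1} and then for a leg which can shrink to a point \cite{FF2}.

Less is known about cup products, even for fixed lengths. Hausmann and Knutson \cite{HK} found the integral cohomology ring of generic spatial polygon spaces and the mod 2 ring of the quotient of $M_\ell$ by reflection. For $M_\ell$ itself, Farber, Hausmann and Sch\"utz \cite{FHS} described the subring generated by the angles between the legs, which they call the balanced subalgebra. In his proof of Walker's conjecture, Sch\"utz \cite{Sch} described a complement to this subalgebra as a module over it, rationally and for generic $\ell$, and analysed the subring generated in degrees at most one. Davis \cite{Da} determined the whole rational ring when the products of complementary classes vanish for reasons of degree, and pointed out that these products are otherwise not under control.

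In this paper every leg may be telescopic, any lower bound may be zero, and genericity is not assumed. Theorem \ref{main} gives the integral homology in this generality; it contains the homology formulas of \cite{FS,FF1,FF2}. Theorem \ref{ring} gives all integral cup products. As far as we know, it is new even for $M_\ell$. We deduce that the ring, together with the action of reflection, determines the combinatorial type of the linkage (Theorem \ref{inverse}). Finally, we compute the cohomology groups when the length vector ranges over a convex polytope, and show that every finite abelian group then occurs as torsion (Theorem \ref{coupled}).

The proofs start by replacing the configuration space with the complement of an arrangement of subtori. The M\"obius transformations used for this are suggested by the description of polygon spaces through weighted points on a circle \cite{KM} and by the conformal barycenter \cite{DE}. The subtori, the duality sequence and the use of reflection come from \cite{FS,FHS,FF2}. We also pass from a diagonal arrangement to a coordinate one; a related comparison for linear arrangements is due to Tril \cite{Tr}.

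\section{Configuration space of a linkage with telescopic legs}\label{sec2}

Write $[n]=\{1,\dots,n\}$. The \emph{metric data} of a linkage with $N$ legs is a box
$$A=\prod_{i=1}^N[\ell_i^-,\ell_i^+],\qquad 0\le \ell_i^-\le\ell_i^+<\infty .$$
A leg of fixed length has $\ell_i^-=\ell_i^+$. Representing a polygon by its edge vectors, we define the configuration space as
$$M_A=\Big\{z\in\C^N;\ \sum z_i=0,\ (|z_1|,\dots,|z_N|)\in A\Big\}\Big/\SO(2).$$
Complex conjugation defines an involution $\tau$ of $M_A$.

Number the legs so that $\ell_i^->0$ exactly for $i\le n$. If $n=0$, scaling contracts $M_A$ to a point, so we assume $n\ge1$. We put $w_i=\ell_i^-+\ell_i^+$ and always arrange that
\begin{equation}\label{order}
w_1\le w_2\le\dots\le w_n .
\end{equation}
Thus
\begin{equation}\label{poly}
A=C\times\prod_{i>n}[0,\ell_i^+],\qquad C\subset(0,\infty)^n .
\end{equation}
In Proposition \ref{model} and in \S\ref{sec8} we allow $C$ to be any nonempty compact convex polytope. Elsewhere it is a box.

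Let $\rho=\sum_{i>n}\ell_i^+$. We call a subset $J\subset[n]$ \emph{long} if
\begin{equation}\label{long}
\sum_{i\in J}\ell_i-\sum_{i\in[n]-J}\ell_i>\rho\qquad\mbox{for all }\ell\in C .
\end{equation}
The family $\LL=\LL(A)$ of long subsets has the following two properties.
\begin{enumerate}
\item[(L1)] A subset of $[n]$ containing a member of $\LL$ belongs to $\LL$.
\item[(L2)] If $J,J'\in\LL$ then $J\cap J'\ne\emptyset$.
\end{enumerate}
For a box, it suffices to test (\ref{long}) with $\ell_i=\ell_i^-$ on $J$ and $\ell_i=\ell_i^+$ off $J$. Adding $\sum_{i\in J}\ell_i^+$ to both sides, we obtain
\begin{equation}\label{threshold}
J\mbox{ is long}\iff \sum_{i\in J}w_i>\sum_{i=1}^N\ell_i^+ .
\end{equation}
The right hand side of this inequality does not depend on $J$. Hence a long set stays long when one of its elements is replaced by a larger index in $[n]$. In particular, boxes satisfy:
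\begin{enumerate}
\item[(L3)] If $J\in\LL$, $n\notin J$ and $j\in J$, then $(J-\{j\})\cup\{n\}\in\LL$.
\end{enumerate}

Let $T^n=(S^1)^n$ and $W=T^n/\SO(2)$. Normalizing $u_n=1$ identifies $W$ with $T^{n-1}$. Let $W_J\subset W$ be the subtorus on which all $u_j$ with $j\in J$ coincide, and put
$$X(\LL)=W-\bigcup_{J\in\LL}W_J .$$
Conjugation acts on these spaces too, and is again denoted by $\tau$.

\begin{proposition}\label{model}
For any $A$ of the form (\ref{poly}), the $\tau$-equivariant map
$$\pi:M_A\to X(\LL(A)),\qquad \pi(z)=(z_1/|z_1|,\dots,z_n/|z_n|),$$
is a homotopy equivalence.
\end{proposition}

We prove this in \S\ref{sec5}.

\section{Betti numbers and cohomology ring of $M_A$}

The answers involve two families of subsets of $[n-1]$:
$$\PP=\{I\subset[n-1];\ I\cup\{n\}\notin\LL\},\qquad
\QQ=\{J\subset[n-1];\ J\in\LL\}.$$
Let $p_k$ be the number of $k$-element members of $\PP$, and $q_k$ the number of $(k+2)$-element members of $\QQ$. Both are computed from the metric data by (\ref{threshold}).

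\begin{theorem}\label{main}
For arbitrary metric data $A$, numbered as in (\ref{order}), and every $k\ge0$, the group $H_k(M_A;\Z)$ is free abelian of rank $p_k+q_k$.
\end{theorem}

For $i<n$ let $x_i\in H^1(M_A;\Z)$ be the class of the map $u_i/u_n:M_A\to S^1$, where $u_i=z_i/|z_i|$. For $I\subset[n-1]$ let $x_I$ be the product of the $x_i$, $i\in I$, in increasing order, with $x_\emptyset=1$. If $I$ and $J$ are disjoint, let $\sgn(I,J)$ be the sign of the permutation which sorts the increasing list of $I$ followed by that of $J$. Otherwise let $\sgn(I,J)=0$. Thus $x_Ix_J=\sgn(I,J)x_{I\cup J}$.

Note that
\begin{equation}\label{two}
|J\cap J'|\ge2\qquad\mbox{for all }J,J'\in\QQ .
\end{equation}
Indeed, if $J\cap J'=\{j\}$, then (L3) gives a long set disjoint from $J'$.

\begin{theorem}\label{ring}
For $A$ as in Theorem \ref{main} there are classes $y_J\in H^{|J|-2}(M_A;\Z)$, $J\in\QQ$, which together with the classes $x_I$, $I\in\PP$, form a basis of $H^*(M_A;\Z)$ and have the following property. Put
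\begin{equation}\label{sy}
s_J=2y_J-\sum_{S\subset J,\ |S|=2}x_{J-S}.
\end{equation}
Then for $I\subset[n-1]$ and $J,J'\in\QQ$:
\begin{enumerate}
\item[(a)] $x_I=0$ if $I\notin\PP$;
\item[(b)] $x_Is_J=\sgn(I,J)\,s_{I\cup J}$;
\item[(c)] $s_Js_{J'}=0$ if $|J\cap J'|\ge3$;
\item[(d)] if $S=J\cap J'$ has two elements, then
$$s_Js_{J'}=\sgn(J-S,S)\,\sgn(J'-S,S)\;x_{J-S}\,x_{J'-S}.$$
\end{enumerate}
Moreover, $\tau^*x_i=-x_i$ and $\tau^*s_J=(-1)^{|J|-1}s_J$.
\end{theorem}

These rules determine the ring over $\Z$. By (\ref{sy}) they give four times the product of any two basis elements, and there is no torsion.

\section{Examples}

We first compare the theorems with the known cases.

\begin{example}
If all lengths are fixed and positive, $p_k$ counts the short or median $(k+1)$-element sets containing the longest leg. By taking complements, $q_k$ counts the short $(n-2-k)$-element sets containing it. This is the formula of \cite{FS}. If there is one further leg, with lower bound zero, then $p_k$ and $q_k$ are the numbers $c_k$ and $d_{N-3-k}$ of \cite{FF2}.
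\end{example}

\begin{example}\label{exFF}
Let $N=n$, let $t$ be the only telescopic leg, and let $m$ be a longest fixed leg. For generic data, the $k$-th Betti number is expressed in \cite{FF1} as
$$\alpha_k(\ell^-)-\beta_k(\ell^+,\ell^-)+\alpha_{n-3-k}(\ell^+)-\beta_{n-3-k}(\ell^-,\ell^+).$$
In our terminology, the first $\alpha$ counts the $(k+1)$-element sets which contain $t$ and are not long. The second counts the long $(k+2)$-element sets avoiding $t$. The two $\beta$'s count the sets $I$ avoiding $t$ and $m$, of sizes $k$ and $k+1$ respectively, for which $I\cup\{m\}$ is long and $I\cup\{t\}$ is not.

If $w_t\ge w_m$, the $\beta$'s vanish. Otherwise, subtracting them changes the distinguished index in both counts from $t$ to $m$. In either case the result is $p_k+q_k$.

For instance, the quadrangle of \cite{FF1} with legs $4$, $[1,12]$, $8$, $10$ has $w=(8,13,16,20)$ and $\sum\ell_i^+=34$. Here $\PP=\{\emptyset,\{1\},\{2\}\}$ and $\QQ=\{\{1,2,3\}\}$, so the nonzero Betti numbers are $b_0=1$ and $b_1=3$.
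\end{example}

\begin{example}
Let all $n$ legs vary in the same interval $[a,b]$, where $a>0$, and put $h=\lfloor nb/(a+b)\rfloor$. A set is long exactly when it has more than $h$ elements. Hence
$$b_k(M_A)=\begin{cases}
\binom{n-1}{k},& k<h-1,\\[2pt]
\binom{n-1}{h-1}+\binom{n-1}{h+1},& k=h-1,\\[2pt]
\binom{n-1}{k+2},& k>h-1.
\end{cases}$$
\end{example}

\begin{example}
The space $M_A$ is empty exactly when $\{n\}$ is long. By (\ref{two}) we have $q_0\le1$. So $M_A$ has at most two components, and it has two exactly when $n\ge3$ and $\{n-2,n-1\}$ is long. In that case (L1)--(L3) force $\LL$ to consist of the sets containing at least two of $n-2,n-1,n$. Proposition \ref{model} then shows that $M_A$ is homotopy equivalent to $T^{n-3}\sqcup T^{n-3}$.
\end{example}

\begin{example}
For the fixed lengths $(1,1,2,2,2)$, the family $\PP$ consists of $\emptyset$, the four singletons and $\{1,2\}$. The family $\QQ$ consists of $\{1,3,4\}$, $\{2,3,4\}$ and $\{1,2,3,4\}$. The Betti numbers are $1,6,2$, and rule (d) gives the nonzero product $s_{\{1,3,4\}}s_{\{2,3,4\}}=x_1x_2$.
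\end{example}

\section{Proof of Proposition \ref{model} and Theorem \ref{main}}\label{sec5}

\begin{proof}[Proof of Proposition \ref{model}]
Write $X=X(\LL(A))$, let $K\subset W$ be the image of $\pi$, and let $\langle\ ,\ \rangle$ be the scalar product of $\C=\R^2$.

\smallskip
\emph{Step 1: the map $M_A\to K$.} If all legs of a long set had the same direction $v$, then (\ref{long}) would give $\langle v,\sum z_i\rangle>0$. Hence $K\subset X$.

After normalizing $u_n=1$, both $M_A$ and $K$ are compact semialgebraic sets, hence compact polyhedra. The fibre over $u\in K$ is the compact convex set
$$\Big\{(\ell,z_{n+1},\dots,z_N);\ \ell\in C,\ |z_i|\le\ell_i^+,\ \sum_{i\le n}\ell_iu_i+\sum_{i>n}z_i=0\Big\}.$$
A continuous surjection of compact polyhedra with contractible and locally contractible fibres is a homotopy equivalence, by Smale's theorem \cite{Sm} and Whitehead's theorem. It remains to show that the inclusion $K\subset X$ is a homotopy equivalence.

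\smallskip
\emph{Step 2: a self-map of $X$.} For $u\in T^n$ let $c(u)$ be the point nearest to $0$ in the compact convex set
$$Z(u)=\Big\{\sum_{i\le n}\ell_iu_i+z;\ \ell\in C,\ |z|\le\rho\Big\},$$
and let $d(u)=|c(u)|$. The set $Z(u)$ varies continuously in the Hausdorff metric, so $c$ is continuous. The function $d$ descends to $W$, and its zero set is $K$.

For $|a|<1$ consider the M\"obius transformation
$$g_a(\zeta)=\frac{\zeta-a}{1-\bar a\zeta}.$$
For $|\zeta|=1$ one has
\begin{equation}\label{mob1}
|g_a(\zeta)-\zeta|^2=-2\langle a,g_a(\zeta)-\zeta\rangle .
\end{equation}
To check this, rotate so that $a$ is real. Both sides then equal $4a^2({\rm Im}\,\zeta)^2/|1-a\zeta|^2$.

If $a=\tanh(t/2)\,v$ with $t\ge0$ and $|v|=1$, then
\begin{equation}\label{mob2}
\log|g_a'(\zeta)|=-\log(\cosh t-\langle v,\zeta\rangle\sinh t)\ \ge\ t\langle v,\zeta\rangle-t^2/2 .
\end{equation}
The inequality holds because $f(t)=\log(\cosh t-x\sinh t)$ satisfies $f(0)=0$, $f'(0)=-x$ and $f''=1-(f')^2\le1$. The maximum of $\log|g_a'|$ on the circle is $t$.

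Let $\lambda=\max_{\ell\in C}\sum_i\ell_i$ and define
$$a(u)=\tanh\Big(\frac{d(u)}{2\lambda}\Big)\frac{c(u)}{d(u)},\qquad
\phi(u)=\big(g_{a(u)}(u_1),\dots,g_{a(u)}(u_n)\big),$$
with $a(u)=0$ when $d(u)=0$. The map $\phi$ is continuous and commutes with rotations. It preserves both equality and inequality of coordinates, so it induces a map $\phi:X\to X$. Scaling $a(u)$ to zero gives a homotopy from $\phi$ to the identity which is stationary on $K$.

We claim that
\begin{equation}\label{mono}
d(\phi(u))\le d(u).
\end{equation}
We may assume $d(u)>0$. Write $c=c(u)=\sum\ell_iu_i+z$ as in the definition of $Z(u)$, and put $a=a(u)$ and $\eta=\sum\ell_i(g_a(u_i)-u_i)$. By the Cauchy--Schwarz inequality and (\ref{mob1}),
$$|\eta|^2\le\lambda\sum\ell_i|g_a(u_i)-u_i|^2=-2\langle\lambda a,\eta\rangle .$$
Since $\lambda a=\mu c$ with $0<\mu<1$, it follows that $|\eta|^2\le-2\langle c,\eta\rangle$. This says that $|c+\eta|\le|c|$. As $c+\eta\in Z(\phi(u))$, we obtain (\ref{mono}).

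\smallskip
\emph{Step 3: $d(\phi^k(u))\to0$ for $u\in X$.} Fix a representative $u\in T^n$ and put $u^k=\phi^k(u)$, $d_k=d(u^k)$, $t_k=d_k/\lambda$ and $a_k=a(u^k)$. If the assertion fails, then by (\ref{mono}) there is $\varepsilon>0$ with $d_k\ge\varepsilon$ for all $k$.

Let $v_k=c(u^k)/d_k$. By the nearest point property, $\langle v_k,\cdot\rangle\ge d_k$ on $Z(u^k)$. Taking $z=-\rho v_k$ gives $\sum_i\ell_i\langle v_k,u_i^k\rangle\ge\rho+d_k$ for every $\ell\in C$. By (\ref{mob2}),
$$\sum_i\ell_i\log|g_{a_k}'(u_i^k)|\ge t_k(\rho+d_k)-\lambda t_k^2/2\ge(\rho+\varepsilon/2)\,t_k .$$
For $G_k=g_{a_{k-1}}\circ\dots\circ g_{a_0}$ the chain rule gives
\begin{equation}\label{growth}
\sum_i\ell_i\log|G_k'(u_i)|\ge(\rho+\varepsilon/2)(t_0+\dots+t_{k-1}),\qquad\ell\in C.
\end{equation}

Write $G_k$ as $g_b$ followed by a rotation, where $b=\tanh(\theta_k/2)\,\xi_k$ with $\theta_k\ge0$ and $|\xi_k|=1$. Then
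$$\theta_k=\max_{S^1}\log|G_k'|\le t_0+\dots+t_{k-1}.$$
The left side of (\ref{growth}) is at most $\lambda\theta_k$, so $\theta_k\to\infty$.

Pass to a subsequence along which $\xi_k\to\xi$, and let $J=\{i;\ u_i=\xi\}$. The ratio $\log|G_k'(u_i)|/\theta_k$ is always at most $1$. For $i\notin J$ it tends to $-1$, by the equality in (\ref{mob2}). Dividing (\ref{growth}) by $\theta_k$ and passing to the limit, we get
$$\sum_{i\in J}\ell_i-\sum_{i\in[n]-J}\ell_i\ge\rho+\varepsilon/2\qquad\mbox{for all }\ell\in C.$$
Thus $J$ is long and $u\in W_J$, which contradicts $u\in X$.

\smallskip
\emph{Step 4: conclusion.} If $K$ is empty, $d$ has a positive minimum on $W$, so $X$ is empty by Step 3. Otherwise, triangulate $W$ with $K$ as a subcomplex and choose a neighbourhood $U\subset X$ which strongly deformation retracts onto $K$. It contains $\{d<\varepsilon\}$ for some $\varepsilon>0$.

By (\ref{mono}) and Dini's theorem, the convergence in Step 3 is uniform on compact subsets of $X$. Hence every compact subset is carried into $U$ by some iterate $\phi^k$. This iterate is homotopic to the identity relative to $K$. Therefore every map of a disc to $X$ with boundary in $K$ can be deformed into $K$ relative to its boundary. So $K\subset X$ is a weak homotopy equivalence, and Whitehead's theorem completes the proof.
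\end{proof}

We now compute the cohomology of $X=X(\LL)$ for any family $\LL$ satisfying (L1) and (L2), whether or not it comes from a linkage. Coefficients are in $\Z$.

Let $\Lambda=H^*(T^n)$, the exterior algebra on the standard generators $e_1,\dots,e_n$. The ring $E=H^*(W)$ is the exterior subalgebra generated by the classes $x_i=e_i-e_n$, $i<n$. We use the same letters for their restrictions to subspaces of $W$. Let $\partial$ be the graded derivation of $\Lambda$ with $\partial e_i=1$. Then $\Lambda=E\oplus e_nE$, and
$$\partial(\alpha+e_n\beta)=\beta\qquad(\alpha,\beta\in E).$$
Let $\II\subset\Lambda$ be the ideal spanned by the monomials $e_J$, $J\in\LL$. Finally, let $\sigma$ be the ring automorphism of $H^*(X)$ which equals $(-1)^k\tau^*$ in degree $k$.

\begin{lemma}\label{seq}
There is an exact sequence
$$\II^{k+1}\stackrel{\partial}\longrightarrow E^k\longrightarrow H^k(X)\stackrel{\delta}\longrightarrow\II^{k+2}\stackrel{\partial}\longrightarrow E^{k+1},$$
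whose second arrow is restriction. The map $\delta$ is $E$-linear and satisfies $\delta\sigma=-\delta$. For $\LL\subset\LL'$ it commutes with restriction from $X(\LL)$ to $X(\LL')$ and the inclusion $\II\subset\II'$.
\end{lemma}

\begin{proof}
Let $D=W-X$. Poincar\'e--Lefschetz duality identifies $H^k(X)$ with $H_{n-1-k}(W,D)$. The homology sequence of $(W,D)$ becomes
$$H_{n-1-k}(D)\to E^k\to H^k(X)\stackrel{\delta}\to H_{n-2-k}(D)\to E^{k+1},$$
and it is natural under enlargement of $D$.

Let $T_J=\{u\in T^n;\ u_j=1\mbox{ for }j\in J\}$ and $\tilde D=\bigcup_{J\in\LL}T_J$. The projection $\tilde D\to D$ is onto. If a rotation takes a point of $T_J$ to a point of $T_{J'}$, then it fixes a coordinate indexed by $J\cap J'\neq\emptyset$, so it is trivial. Hence $\tilde D\to D$ is a $\tau$-equivariant homeomorphism.

The space $\tilde D$ is a subcomplex of the product cell structure on $T^n$, in which all boundary maps vanish. By (L1), $H_*(\tilde D)$ is therefore the subgroup of $H_*(T^n)$ with basis $[T_J]$, $J\in\LL$. Since $[T_J]$ is dual to $\pm e_J$, duality in $T^n$ identifies $H_q(D)$ with $\II^{n-q}$. The homology map of the projection $T^n=S^1\times W\to W$ is dual to integration over $S^1$, which is $\pm\partial$ in each degree. This gives the stated sequence.

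The boundary map and the duality isomorphisms commute with the action of $H^*(W)$ by cup and cap products, up to signs depending only on $n$ and the degrees. So $\delta(xy)=\pm x\,\delta(y)$ for $x\in E^1$ and $y\in H^k(X)$, with a sign depending only on $n$ and $k$. Changing the sign of $\delta$ in suitable degrees makes it $E$-linear.

Finally, $\tau$ has degree $(-1)^{n-1}$ on $W$. It acts as $(-1)^{n-2-k}$ on $H_{n-2-k}(D)\subset H_{n-2-k}(T^n)$. Thus $\delta\tau^*=(-1)^{k+1}\delta$ on $H^k(X)$, as required.
\end{proof}

Let $B\subset H^*(X)$ be the image of $E$. It is fixed by $\sigma$. Since $\II$ is torsion free, the lemma gives
\begin{equation}\label{balanced}
B=\ker\delta=\{y\in H^*(X);\ \sigma y=y\}.
\end{equation}

\begin{lemma}\label{basis}
Suppose that $\LL$ also satisfies (L3). Then $x_I=0$ in $B$ for $I\notin\PP$, and the classes $x_I$, $I\in\PP$, form a basis of $B$. The image of $\delta$ is the ideal $\mathfrak q\subset E$ with basis $x_J$, $J\in\QQ$.
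\end{lemma}

\begin{proof}
The group $\II$ has a basis consisting of the elements $e_ne_I=e_nx_I$, where $I\subset[n-1]$ and $I\notin\PP$, and the elements $e_J$, $J\in\QQ$. For $J\in\QQ$ we have
$$x_J=e_J+\sum_{j\in J}\pm\, e_ne_{J-\{j\}} .$$
By (L3), the terms of the sum are, up to sign, basis elements of the first kind. We may therefore replace each $e_J$ in the basis by $x_J$. Now $\partial(e_nx_I)=x_I$ and $\partial x_J=0$, and the assertions follow from Lemma \ref{seq}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Proposition \ref{model} and Lemma \ref{basis} give exact sequences
$$0\to B^k\to H^k(M_A)\to\mathfrak q^{k+2}\to0,$$
whose outer terms are free of ranks $p_k$ and $q_k$. Since $M_A$ is a compact polyhedron, the universal coefficient theorem gives the same answer for homology.
\end{proof}

\section{Proof of Theorem \ref{ring}}\label{sec6}

Let $\LL$ satisfy (L1)--(L3) and let $X=X(\LL)$. For $\xi\in\mathfrak q$ choose $y\in H^*(X)$ with $\delta y=\xi$, and put
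$$s(\xi)=y-\sigma y .$$
By (\ref{balanced}), this does not depend on $y$. By Lemma \ref{seq}, the map $s$ is $E$-linear, commutes with restriction when $\LL$ is enlarged, and satisfies
\begin{equation}\label{sprop}
\sigma s(\xi)=-s(\xi),\qquad \delta s(\xi)=2\xi .
\end{equation}
Define $s_J=s(x_J)$ for $J\in\QQ$. Rule (b) and the formulas for $\tau^*$ follow at once, and rule (a) is in Lemma \ref{basis}. It remains to construct the classes $y_J$ and to prove (c) and (d). We do this on larger spaces with few cohomology classes, and find the coefficients by restricting to disconnected spaces.

For $J\subset[n-1]$ with $|J|\ge2$, let $\LL_J$ be the family of subsets of $[n]$ which omit at most one element of $J\cup\{n\}$. It satisfies (L1)--(L3). Put $X_J=X(\LL_J)$. If $J\in\QQ$, then $\LL_J\subset\LL$, so $X\subset X_J$. If $S\subset J$ has two elements, then $\LL_J\subset\LL_S$, so $X_S\subset X_J$.

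\smallskip
\emph{The spaces $X_S$.} For $S=\{i,j\}$, the space $X_S$ consists of the points with $u_i,u_j,u_n$ distinct. It has two components, distinguished by the cyclic order of these three coordinates and interchanged by $\tau$. On $X_S$ we have $x_i=x_j=0$, and the monomials in the other $x$'s form a basis of $B$.

The characteristic function $\chi$ of either component generates $H^0(X_S)/B^0$. Choose the component so that $\delta\chi=x_S$. Since $\sigma\chi=1-\chi$, for $S\subset J$ we obtain
\begin{equation}\label{test}
s(x_J)=\sgn(J-S,S)\,x_{J-S}\,(2\chi-1)\qquad\mbox{on }X_S.
\end{equation}
Note that $(2\chi-1)^2=1$.

\smallskip
\emph{The classes $y_J$.} Let $J\in\QQ$ and $k=|J|-2$. We have $X_J=Y_J\times T^{n-1-|J|}$, where $Y_J$ is defined in the same way as $X_J$ but on the index set $J\cup\{n\}$. The family $\QQ$ associated with $Y_J$ is $\{J\}$. By Lemma \ref{basis}, the cohomology of $Y_J$ in degrees below $k$ is spanned by monomials in the $x$'s. The K\"unneth formula gives
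$$H^k(X_J)=H^k(Y_J)+B^k .$$
Hence there is $y\in H^k(X_J)$ which is pulled back from $Y_J$ and has $\delta y=x_J$. In particular, the class $s(x_J)$ on $X_J$ is pulled back from $Y_J$. Applying (\ref{balanced}) to $Y_J$ gives
$$y+\sigma y=\sum_{S\subset J,\ |S|=2}\kappa_S\,x_{J-S},\qquad\kappa_S\in\Z .$$

Fix $S$ and restrict this equation to $X_S$. The right side becomes $\kappa_Sx_{J-S}$. On $X_S$ we have $\delta y=\pm\delta(x_{J-S}\chi)$, so $y=\pm x_{J-S}\chi+b$ with $b\in B$. The left side thus becomes $\pm x_{J-S}+2b$. Since $x_{J-S}$ is a basis element of $B$ on $X_S$, the number $\kappa_S$ is odd.

Let $y_J$ be the restriction to $X$ of
$$y-\sum_S\frac{\kappa_S-1}{2}\,x_{J-S}.$$
Then $\delta y_J=x_J$ and $y_J+\sigma y_J=\sum_Sx_{J-S}$, which gives (\ref{sy}). By Lemma \ref{basis}, the $y_J$ and the $x_I$, $I\in\PP$, form a basis of $H^*(X)$.

\smallskip
\emph{The products.} Let $J,J'\in\QQ$. By naturality it suffices to compute $s_Js_{J'}$ on $X_J\cap X_{J'}=X(\LL_J\cup\LL_{J'})$. The family $\LL_J\cup\LL_{J'}$ satisfies (L1) and (L3), and it satisfies (L2) because it lies in $\LL$.

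Let $Y$ be the corresponding space on the index set $J\cup J'\cup\{n\}$. It projects to $Y_J$ and to $Y_{J'}$, so both factors are pulled back from classes on $Y$ on which $\sigma$ acts as $-1$. Their product is fixed by $\sigma$. By (\ref{balanced}) and Lemma \ref{basis} for $Y$, it is a linear combination of monomials $x_I$ such that
$$I\subset J\cup J',\quad |I|=|J|+|J'|-4,\quad |J-I|\ge2,\quad |J'-I|\ge2 .$$
The complement of such a set $I$ in $J\cup J'$ has $4-|J\cap J'|$ elements. If $|J\cap J'|\ge3$ there is no such $I$, which proves (c).

If $S=J\cap J'$ has two elements, the complement of $I$ must be $S$. Thus $s_Js_{J'}=\kappa\,x_{J-S}x_{J'-S}$ for some integer $\kappa$. Restrict to $X_S\subset X_J\cap X_{J'}$, where this monomial is, up to sign, a basis element. Formula (\ref{test}) gives $\kappa=\sgn(J-S,S)\sgn(J'-S,S)$. This proves (d), and Proposition \ref{model} transfers the result to $M_A$. \qed

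\section{The inverse problem}\label{sec7}

Walker conjectured that the cohomology ring of a generic polygon space determines its family of long sets up to a permutation. Sch\"utz \cite{Sch} proved this. A version which takes $\tau$ into account was proved earlier for all fixed length vectors \cite[Theorem 1]{FHS}. That version extends to all telescopic linkages. The last step of our argument is familiar from the theory of generic initial ideals.

\begin{theorem}\label{inverse}
Let $A$ and $A'$ be metric data with the same $n$, both numbered as in (\ref{order}). There is a graded ring isomorphism $H^*(M_A;\Z)\to H^*(M_{A'};\Z)$ commuting with $\tau^*$ if and only if $\LL(A)=\LL(A')$. In that case $M_A$ and $M_{A'}$ are homotopy equivalent.
\end{theorem}

\begin{proof}
By Proposition \ref{model}, we only have to show that such an isomorphism forces $\LL(A)=\LL(A')$. If the rings are zero, both families consist of the sets containing $n$. Otherwise, pass to complex coefficients. By (\ref{balanced}) and (\ref{sprop}), the eigenspaces of $\sigma$ are $B$ and $s(\mathfrak q)$. The isomorphism respects them.

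Let $m=\dim B^1$, which is the same for $A$ and $A'$. By (\ref{order}), the indices $i<n$ with $\{i,n\}$ long form the set $R=\{m+1,\dots,n-1\}$. Every member of $\PP$ avoids $R$, and by (L2) every member of $\QQ$ contains $R$. Hence $\LL(A)$ is determined by two ideals in the complex exterior algebra $F$ on $x_1,\dots,x_m$:
$$\mathfrak a={\rm span}\{x_I;\ I\cup\{n\}\mbox{ is long}\},\qquad
\mathfrak b={\rm span}\{x_I;\ I\cup R\mbox{ is long}\},$$
where $I\subset[m]$. We have $B=F/\mathfrak a$. The map $\xi\mapsto s(\xi x_R)$ is an isomorphism of left $F$-modules $\mathfrak b\to s(\mathfrak q)$, of degree $|R|-2$. Define $\mathfrak a'$ and $\mathfrak b'$ from $A'$ in the same way.

On $B^1$ the given isomorphism is an element $g\in{\rm GL}_m(\C)$, and $g\mathfrak a=\mathfrak a'$. On the other eigenspace it gives a degree preserving bijection $\psi:\mathfrak b\to\mathfrak b'$ with $\psi(\alpha\xi)=g(\alpha)\psi(\xi)$. Thus $\psi g^{-1}:g\mathfrak b\to\mathfrak b'$ is $F$-linear. The algebra $F$ is Frobenius, hence self-injective, so this map is right multiplication by an element of $F$. Since it preserves degree, it is multiplication by a scalar. Therefore $g\mathfrak b=\mathfrak b'$.

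By (\ref{order}) and (\ref{threshold}), all four ideals are invariant under the Borel subgroup $G\subset{\rm GL}_m(\C)$ which sends each $x_i$ into the span of $x_i,\dots,x_m$. Let $P$ be the stabilizer of the pair $(\mathfrak a,\mathfrak b)$. Both $G$ and $g^{-1}Gg$ are Borel subgroups of $P$, so they are conjugate in $P$ \cite[\S11]{Bo}. Thus $gh$ normalizes $G$ for some $h\in P$. As $G$ is its own normalizer, $g\in P$. Hence $\mathfrak a=\mathfrak a'$ and $\mathfrak b=\mathfrak b'$.
\end{proof}

The involution cannot be omitted, in contrast with the case of generic fixed lengths. The box $[3,7]^3\times[6,14]$ has $p_0=1$, $p_1=3$ and all other $p_k$, $q_k$ zero. Its cohomology ring is therefore isomorphic to that of the quadrangle in Example \ref{exFF}. However, that quadrangle has a long pair and this one has none.

\section{Linkages with coupled legs}\label{sec8}

Now let $C$ in (\ref{poly}) be any nonempty compact convex polytope, so that the lengths may be tied together by linear equations and inequalities. Let $\Sigma_k$ be the simplicial complex consisting of all subsets of $[n]$ with at most $k$ elements and all long subsets with $k+1$ elements. We use the convention $\tilde H_{-1}(\{\emptyset\})=\Z$.

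\begin{theorem}\label{coupled}
For every such $A$ and every $k\ge0$,
$$H^k(M_A;\Z)\cong\tilde H_{k-1}(\Sigma_k;\Z)\oplus\tilde H_{k+1}(\Sigma_{k+1};\Z).$$
Every finite abelian group is the torsion subgroup of $H_{n-5}(M_A;\Z)$ for some $n$ and some polytope $A\subset(0,\infty)^n$.
\end{theorem}

\begin{proof}
The pair $(\Lambda,\partial)$ is the augmented chain complex of the simplex on $[n]$, and $E=\ker\partial$. Hence
$$E^k/\partial\II^{k+1}=\tilde H_{k-1}(\Sigma_k),\qquad
\ker(\partial|\II^{k+2})=\tilde H_{k+1}(\Sigma_{k+1}).$$
The second group is free, so the formula follows from Proposition \ref{model} and Lemma \ref{seq}.

Let $\Gamma$ be a two-dimensional simplicial complex with vertex set $[n]$, where $n\ge7$. For each triangle $S$ of $\Gamma$ let $\ell^S$ have coordinates $n-3$ on $S$ and $3$ elsewhere. Let $A$ be the convex hull of these vectors.

With respect to $\ell^S$, the triple $S$ has length $3(n-3)$, which is exactly half the perimeter. Any other triple has length at most $2(n-3)+3<3(n-3)$. So the complement of a triple is long for $A$ exactly when that triple is not a triangle of $\Gamma$.

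Since $(\Lambda,\partial)$ is acyclic, $\partial$ induces an isomorphism
$$\Lambda^{n-3}/(\II^{n-3}+\partial\Lambda^{n-2})\ \cong\ E^{n-4}/\partial\II^{n-3}.$$
Taking complements of subsets, with the usual signs, turns $\partial$ into the simplicial coboundary and $\Lambda^{n-3}/\II^{n-3}$ into the group of $2$-cochains of $\Gamma$. The group on the left is therefore $H^2(\Gamma)$. Thus $H^{n-4}(M_A)$ is the sum of $H^2(\Gamma)$ and a free group. By the universal coefficient theorem, $H_{n-5}(M_A)$ and $H_1(\Gamma)$ have isomorphic torsion subgroups. Every finite abelian group is $H_1(\Gamma)$ for some such $\Gamma$.
\end{proof}

For example, a seven-vertex triangulation of the projective plane gives a heptagon with coupled legs for which $H_2(M_A;\Z)$ has torsion subgroup $\Z/2$. So the absence of torsion in Theorem \ref{main} does not extend from boxes to general convex sets of lengths.

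\begin{thebibliography}{99}

\bibitem{Bo} A. Borel, \emph{Linear Algebraic Groups}, 2nd ed., Springer, 1991.

\bibitem{Da} D. M. Davis, \emph{On the zero-divisor-cup-length of spaces of oriented isometry classes of planar polygons}, arXiv:1511.05783.

\bibitem{DE} A. Douady and C. J. Earle, \emph{Conformally natural extension of homeomorphisms of the circle}, Acta Math. 157 (1986), 23--48.

\bibitem{FF1} M. Farber and V. Fromm, \emph{Homology of planar telescopic linkages}, Algebr. Geom. Topol. 10 (2010), 1063--1087; arXiv:0909.3023.

\bibitem{FF2} M. Farber and V. Fromm, \emph{Telescopic linkages and topological approach to phase transitions}, arXiv:1010.1388.

\bibitem{FHS} M. Farber, J.-Cl. Hausmann and D. Sch\"utz, \emph{On the conjecture of Kevin Walker}, J. Topol. Anal. 1 (2009), 65--86.

\bibitem{FS} M. Farber and D. Sch\"utz, \emph{Homology of planar polygon spaces}, Geom. Dedicata 125 (2007), 75--92.

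\bibitem{HK} J.-Cl. Hausmann and A. Knutson, \emph{The cohomology ring of polygon spaces}, Ann. Inst. Fourier 48 (1998), 281--321.

\bibitem{KM} M. Kapovich and J. Millson, \emph{On the moduli space of polygons in the Euclidean plane}, J. Differential Geom. 42 (1995), 133--164.

\bibitem{MT} R. J. Milgram and J. C. Trinkle, \emph{The geometry of configuration spaces for closed chains in two and three dimensions}, Homology Homotopy Appl. 6 (2004), 237--267.

\bibitem{Sch} D. Sch\"utz, \emph{The isomorphism problem for planar polygon spaces}, arXiv:0906.4499.

\bibitem{Sm} S. Smale, \emph{A Vietoris mapping theorem for homotopy}, Proc. Amer. Math. Soc. 8 (1957), 604--610.

\bibitem{Tr} V. Tril, \emph{On the connection between coordinate and diagonal arrangement complements}, arXiv:2409.18001.

\bibitem{Wa} K. Walker, \emph{Configuration spaces of linkages}, undergraduate thesis, Princeton University, 1985.

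\end{thebibliography}

\end{document}
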